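\documentclass[reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\thick}{\mathrm{thick}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\roll}{roll}

\title{Sharp Steklov eigenvalue bounds in negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P15, 58C40, 53C20}

\begin{document}

\begin{abstract}
Let $M$ be a compact manifold of dimension $n\ge3$ with totally geodesic boundary and sectional curvature in $[-1,-\kappa^2]$. We show that its $k$th Steklov eigenvalue is at least a constant times the smaller of $k^2/(\vol(M)\vol(\partial M))$ and the width of a boundary collar. For hyperbolic manifolds this gives $\sigma_1\ge c(n)/(\vol(M)\vol(\partial M))$, which is attained up to a constant for all sizes of the two volumes. It improves the bounds of Basmajian, Brisson, Hassannezhad and M\'etras, and of Chakradhar, Colbois and Hassannezhad.

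If $n\ge4$ and the boundary has $b$ components, we also show that the optimal power of the boundary volume in a lower bound for $\sigma_b$ is $\max\{2,\frac1{\kappa(n-2)}\}$. The examples show that the known collar width has the optimal order for every $\kappa<1$.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact connected Riemannian $n$-manifold with nonempty boundary and outward unit normal $\nu$. A number $\sigma$ is a \emph{Steklov eigenvalue} of $M$ if the problem
\[
\Delta u=0\ \text{ in }M,\qquad \partial_\nu u=\sigma u\ \text{ on }\partial M
\]
has a nonzero solution. These numbers form the spectrum of the Dirichlet-to-Neumann map, and we list them with multiplicity as $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$.

Throughout the paper $n\ge3$, the boundary is totally geodesic, and $M$ is \emph{$(-\kappa^2)$-pinched}: its sectional curvature lies in $[-1,-\kappa^2]$, where $0<\kappa\le1$. We write $b$ for the number of boundary components and $A$ for the largest of their volumes, and we put
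\[
V=\vol(M),\qquad S=\vol(\partial M)\le bA,\qquad \theta=\frac1{\kappa(n-2)}.
\]
The letters $c,C$ denote positive constants depending only on $n$ and $\kappa$. One has $A\ge c$ by the Margulis lemma, and $S\le CV$ by a result of Zeghib \cite{Zeg}.

Schoen \cite{Sch} proved that the first nonzero Laplace eigenvalue of a closed pinched manifold of dimension at least three is at least $c/\vol^2$. Basmajian, Brisson, Hassannezhad and M\'etras found Steklov analogues of this result \cite[Theorems 1.2 and 1.3]{BBHM}:
\begin{equation}\label{eq:BBHM}
\sigma_b(M)\ge\frac{c}{A^{2+\theta}}\quad(n\ge4),\qquad\qquad
\sigma_1(M)\ge\frac{c}{b\,A^{2n\theta}\,V^2}\quad(n\ge3).
\end{equation}
They asked for the optimal power of $A$ in the first inequality. In the second, they also replaced one factor $V$ by the volume of a certain neighborhood of the boundary \cite[Theorem 4.4]{BBHM}. Recently Chakradhar, Colbois and Hassannezhad \cite{CCH} compared Steklov and Neumann eigenvalues and obtained
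\begin{equation}\label{eq:CCH}
\sigma_1(M)\ge\frac{c}{A^{2\theta}\,V^2}.
\end{equation}
Their general estimate \cite[Theorem 1.1]{CCH} in fact yields \eqref{eq:CCH} with $A^\theta$ in place of $A^{2\theta}$. For surfaces, see \cite{HMP} and the references there.

The exponent $\theta$ comes from the width of a collar. Let $\roll(M)$ be the distance from $\partial M$ to its cut locus, and set $w=\min\{1,\roll(M)\}$. The tubular neighborhood theorem, due to Basmajian \cite{Bas} for $\kappa=1$ and extended in \cite[Theorem 1.1 and Lemma 3.5]{BBHM}, gives
\begin{equation}\label{eq:tube}
w\ge cA^{-\theta}.
\end{equation}
(For nonorientable $M$, apply it to the orientation cover, which has the same $w$.)

Each bound above is a \emph{product} of a global term and a power of the collar width. We show that the product can be replaced by a \emph{minimum}, and we find the correct global term. The starting point is a trace inequality in which $w$ affects only the gradient term. Let $\Sigma_\thick$ be the part of $\Sigma=\partial M$ that lies in the thick part of the double of $M$; see Section~\ref{sec:prelim}.

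\begin{theorem}[Trace inequality]\label{thm:trace}
Every $u\in C^\infty(M)$ satisfies
\[
\int_{\Sigma}u^2\le\frac Cw\int_M|\nabla u|^2+C\int_{\Sigma_\thick}u^2 .
\]
\end{theorem}

If $n\ge4$, the thick part of each boundary component is connected. This leads to the following bound.

\begin{theorem}\label{thm:b}
Let $M$ be a compact $(-\kappa^2)$-pinched $n$-manifold with totally geodesic boundary, $n\ge4$. Then
\[
\sigma_b(M)\ge c\min\{A^{-2},\,w\},\qquad\text{and hence}\qquad\sigma_b(M)\ge\frac{c}{A^{\max\{2,\theta\}}}.
\]
\end{theorem}

Our main result concerns all the eigenvalues, and includes dimension three.

\begin{theorem}\label{thm:main}
Let $M$ be a compact $(-\kappa^2)$-pinched $n$-manifold with totally geodesic boundary, $n\ge3$. Then for every $k\ge1$
\[
\sigma_k(M)\ge c\min\Big\{\frac{k^2}{SV},\,w\Big\},\qquad\text{and hence}\qquad
\sigma_k(M)\ge c\min\Big\{\frac{k^2}{SV},\,\frac1{A^{\theta}}\Big\}.
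\]
If $\kappa\ge\frac1{2(n-2)}$, in particular if $M$ is hyperbolic, then
\begin{equation}\label{eq:clean}
\sigma_1(M)\ge\frac{c}{\vol(\partial M)\vol(M)}\ge\frac{c}{bAV}.
\end{equation}
\end{theorem}

Since $S\le\min\{bA,CV\}$, these theorems imply all the eigenvalue bounds for $n\ge3$ quoted from \cite{BBHM,CCH} above. For a hyperbolic $3$-manifold with $b$ bounded, for example, the denominators $A^6V^2$ in \eqref{eq:BBHM} and $A^2V^2$ in \eqref{eq:CCH} become $AV$. The next theorem shows that each term in the new bounds occurs. We write $x\asymp y$ for $cy\le x\le Cy$.

\begin{theorem}\label{thm:sharp}
For every $n\ge3$ there are compact connected $n$-manifolds with totally geodesic boundary as follows.
\begin{itemize}
\item[(a)] For all positive integers $a,m,v,k$ with $k\le m$ and $am\le v$, a hyperbolic manifold with
\[
A\asymp a,\qquad b\asymp m,\qquad S=bA,\qquad V\asymp v,\qquad \sigma_k\asymp\frac{k^2}{SV}.
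\]
\item[(b)] A sequence of hyperbolic manifolds with $b=2$, $A\to\infty$ and $\sigma_2\le CA^{-2}$.
\item[(c)] For every $\kappa<1$, a sequence of $(-\kappa^2)$-pinched manifolds with $b\le4$, $A\to\infty$,
\[
w\asymp A^{-\theta},\qquad\text{and}\qquad\sigma_k\le C(n,\kappa,k)\,A^{-\theta}\quad\text{for all }k.
\]
If $n=3$, we can arrange that the $j$th manifold has $b=1$ and $V\asymp A\asymp j$.
\end{itemize}
\end{theorem}

By (b) and (c), the power $\max\{2,\theta\}$ in Theorem~\ref{thm:b} is optimal for all $n\ge4$ and all $\kappa$. This answers the question from \cite{BBHM}. By (c), the width in \eqref{eq:tube} has the optimal order whenever $\kappa<1$. By (a), inequality \eqref{eq:clean} is optimal in $b$, $A$ and $V$ simultaneously. For general $\kappa$ and $C\le s\le v$ we obtain
\begin{equation}\label{eq:inf}
\inf\{\sigma_1(M):S\le s,\ V\le v\}\asymp\min\Big\{\frac1{sv},\frac1{s^\theta}\Big\},
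\end{equation}
provided that $n=3$ or $v\ge s^{\theta-1}$. The latter condition is automatic when $\kappa\ge\frac1{2(n-2)}$. In the remaining range we prove only the lower bound in \eqref{eq:inf}. However, Remark~\ref{rem:BT} shows that \eqref{eq:clean} fails for small $\kappa$ in every dimension.

For the Laplacian, reduction to the thick part goes back to Dodziuk and Randol \cite{DR}; see also Hamenst\"adt \cite{Ham}. In \cite{BBHM} this reduction is carried out at a scale smaller than the collar width, which costs powers of $A$. We work at the Margulis scale instead. We average a function across the collar, and apply McKean's argument \cite{McK} to the average on the thin part of the \emph{boundary}. What remains is an inequality on a graph. The examples in (c) combine quantitative separability in arithmetic lattices with two deformations of the metric.

Section~\ref{sec:prelim} describes the thick-thin decomposition and its discretization. Theorem~\ref{thm:trace} is proved in Section~\ref{sec:trace}, Theorems~\ref{thm:b} and~\ref{thm:main} in Section~\ref{sec:bounds}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:examples}.

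\section{Preliminaries and Background}\label{sec:prelim}

Write $E(u)=\int_M|\nabla u|^2$. We use the min-max principle in two forms. If $\sigma\int_\Sigma u^2\le E(u)$ for all smooth $u$ in the common kernel of $k$ linear functionals, then $\sigma_k\ge\sigma$. If $u_0,\dots,u_k$ are Lipschitz functions with nonzero traces and $u_iu_j=0$ for $i\ne j$, then $\sigma_k\le\max_iE(u_i)/\int_\Sigma u_i^2$.

Let $\Sigma_1,\dots,\Sigma_b$ be the components of $\Sigma$, and let $N$ be the double of $M$. As $\Sigma$ is totally geodesic, the doubled metric is $C^{2,1}$ and $(-\kappa^2)$-pinched. This regularity suffices for the comparison theorems and the Margulis lemma. Let $X$ be the universal cover of $N$. A \emph{wall} is a component of the preimage of $\Sigma$ in $X$. Each wall is a complete totally geodesic hypersurface, and is the fixed set of an isometric involution of $X$ that lifts the reflection of $N$.

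The injectivity radius $\inj$ of $N$ is $1$-Lipschitz, and we also regard it as a function on $X$. The Margulis lemma \cite[\S10]{BGS} gives $\epsilon=\epsilon(n)\in(0,\frac14]$ with the following property. Each component $U$ of $\{\inj<4\epsilon\}\subset X$ has infinite cyclic stabilizer $\langle\gamma\rangle$ in the deck group, $\gamma$ translates along a geodesic $\alpha$ called the \emph{axis} of $U$, and
\[
U=\{d_U<4\epsilon\},\qquad \inj|_U=d_U,\qquad\text{where }d_U(x)=\tfrac12\min_{j\ne0}\dist(x,\gamma^jx).
\]
Set $N_\thick=\{\inj\ge\epsilon\}\subset N$ and $\Sigma_\thick=\Sigma\cap N_\thick$.

\begin{lemma}\label{lem:thin}
\begin{itemize}
\item[(i)] If a wall $H$ meets $U$, then $\alpha$ lies in $H$ or crosses it orthogonally. Moreover, $\dist(x,\alpha)=\dist(x,\alpha\cap H)$ for $x\in H$.
\item[(ii)] $N_\thick$ is connected. Each $\Sigma_j\cap N_\thick$ is nonempty, and is connected if $n\ge4$.
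\end{itemize}
\end{lemma}

\begin{proof}
(i) The involution fixing $H$ preserves $\inj$ and fixes a point of $U$, so it preserves $U$. It therefore normalizes $\langle\gamma\rangle$ and preserves $\alpha$. It acts on $\alpha$ as the identity or as a reflection, which gives the two cases. It also fixes the point of $\alpha$ nearest to any $x\in H$, so that point lies in $H$.

(ii) Consider the nonempty sets $U'=\{d_U<\epsilon\}$. They are at mutual distance at least $3\epsilon$, so a geodesic segment meets only finitely many of them. The displacement function of each $\gamma^j$, $j\neq0$, is convex and is minimal exactly on $\alpha$. Hence $d_U$ increases strictly to infinity along each ray orthogonal to $\alpha$. Thus $\partial U'$ is a radial graph over the unit normal bundle $\R\times\Sp^{n-2}$ of $\alpha$, and is path connected. Given a segment with endpoints in $\{\inj\ge\epsilon\}$, we can replace its part between its first and last points in $\overline{U'}$ by a path in $\partial U'$, for each $U'$ in turn. So $N_\thick$ is connected.

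If a wall $H$ meets $U'$, then $H\cap\partial U'$ corresponds to the unit normals fixed by the involution. By (i) it is homeomorphic to $\R\times\Sp^{n-3}$ or to $\Sp^{n-2}$. It is therefore nonempty, and it is path connected if $n\ge4$. In that case the same rerouting can be done inside $H$.
\end{proof}

We now discretize the thick part, in the manner of Kanai \cite{Kan}; see \cite{CGR} for discretizations of the Steklov problem. Let $\delta=\epsilon/10$, and let $P$ be a maximal $\delta$-separated subset of $N_\thick$. The open balls $B_x=B(x,\delta)\subset N$, $x\in P$, cover $N_\thick$. We make $P$ a graph by joining distinct $x,y$ when $B_x\cap B_y\ne\emptyset$. Put
\[
Q_j=\{x\in P:B_x\cap\Sigma_j\cap N_\thick\ne\emptyset\},\qquad Q=Q_1\cup\dots\cup Q_b.
\]
We extend $u\in C^\infty(M)$ evenly to $N$, and write $u_x$ for its mean value on $B_x$.

\begin{lemma}\label{lem:net}
The graph $P$ is connected and $|P|\le CV$. The sets $Q_j$ are nonempty and disjoint, and $|Q_j|\le C\vol(\Sigma_j)$. If $n\ge4$, each $Q_j$ spans a connected subgraph. Finally,
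\begin{equation}\label{eq:net}
\sum_{x\sim y}(u_x-u_y)^2\le CE(u),\qquad
\int_{\Sigma_\thick}u^2\le CE(u)+C\sum_{x\in Q}u_x^2 .
\end{equation}
\end{lemma}

\begin{proof}
The connectedness statements and $Q_j\neq\emptyset$ follow from Lemma~\ref{lem:thin}(ii). By Rauch's theorem, normal coordinates are $2$-bi-Lipschitz on every ball of radius at most $\epsilon$ centered in $N_\thick$. The balls $B(x,\delta/2)$, $x\in P$, are disjoint. Hence $|P|\le CV$, and both the vertex degrees and the multiplicity of the family $\{B(x,3\delta)\}_{x\in P}$ are at most $C$.

If $x\sim y$, then $B_x\cup B_y\subset B(x,3\delta)$. The Poincar\'e inequality on this ball gives $(u_x-u_y)^2\le C\int_{B(x,3\delta)}|\nabla u|^2$. Summing over the edges proves the first inequality.

For $x\in Q_j$ choose $p\in B_x\cap\Sigma_j\cap N_\thick$ and let $D=B(p,2\delta)$. Then $B_x\subset D\subset B(x,3\delta)$. The reflection of $N$ is linear in normal coordinates at $p$, so $D\cap\Sigma$ is exactly an equatorial disc. This disc is connected, so $x$ belongs to no other $Q_i$. Its volume is $\asymp1$, so the multiplicity bound gives $|Q_j|\le C\vol(\Sigma_j)$. Let $u_D$ be the mean of $u$ on $D$. The Euclidean trace and Poincar\'e inequalities give
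\[
\int_{D\cap\Sigma}(u-u_D)^2+(u_x-u_D)^2\le C\int_D|\nabla u|^2 .
\]
Therefore $\int_{B_x\cap\Sigma}u^2\le Cu_x^2+C\int_{B(x,3\delta)}|\nabla u|^2$. Summing over $x\in Q$ proves the second inequality.
\end{proof}

\begin{convention}
The values of $c$ and $C$ may change from line to line. Any dependence on quantities other than $n$ and $\kappa$ is indicated.
\end{convention}

\section{Trace inequality}\label{sec:trace}

In this section $\|\cdot\|$ is the norm of $L^2(\Sigma)$, and $\|\cdot\|_\thick$ is the norm of $L^2(\Sigma_\thick)$. The first lemma is an estimate on the boundary alone.

\begin{lemma}\label{lem:hardy}
Every $f\in C^\infty(\Sigma)$ satisfies $\|f\|\le\frac2\kappa\|\nabla f\|+C\|f\|_\thick$.
\end{lemma}

\begin{proof}
On each $U$ let $\rho$ be the distance to the axis. The function $\psi=\log\cosh(\kappa\rho)$ descends to the open subset $\Omega=\Sigma\cap\{\inj<4\epsilon\}$ of $\Sigma$. By Lemma~\ref{lem:thin}(i), on a wall $H$ the function $\rho$ is the distance to a point or to a complete geodesic of $H$. So $\psi$ is smooth on $\Omega$, and Hessian comparison in $H$ gives $\Delta_H\rho\ge(n-2)\kappa\tanh(\kappa\rho)$ where $\rho>0$. Here $\Delta=\operatorname{div}\nabla$. It follows that
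\[
|\nabla\psi|\le\kappa,\qquad
\Delta_\Sigma\psi\ge\frac{\kappa^2}{\cosh^2(\kappa\rho)}+(n-2)\kappa^2\tanh^2(\kappa\rho)\ge\kappa^2 .
\]
For a Lipschitz function $F$ with compact support in $\Omega$ we get
\[
\kappa^2\|F\|^2\le\int_\Sigma F^2\Delta_\Sigma\psi=-2\int_\Sigma F\langle\nabla F,\nabla\psi\rangle\le2\kappa\|F\|\,\|\nabla F\|.
\]
Take $F=\chi f$, where $\chi=\max\{0,\min\{1,2-\inj/\epsilon\}\}$. Both $1-\chi$ and $\nabla\chi$ vanish outside $\Sigma_\thick$, and $|\nabla\chi|\le1/\epsilon$. Hence
\[
\|f\|\le\|\chi f\|+\|f\|_\thick\le\frac2\kappa\|\nabla f\|+\Big(\frac2{\kappa\epsilon}+1\Big)\|f\|_\thick.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
In Fermi coordinates on the collar $[0,w)\times\Sigma$ the metric is $dt^2+g_t$. The boundary is totally geodesic and the curvature lies in $[-1,0]$, so Riccati comparison gives $g_0\le g_t\le\cosh^2(t)\,g_0$. Define
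\[
f(x)=\frac1w\int_0^wu(t,x)\,dt,\qquad x\in\Sigma .
\]
By the Cauchy--Schwarz inequality,
\[
|u(0,x)-f(x)|^2\le w\int_0^w|\nabla u|^2(t,x)\,dt,\qquad
|\nabla f|^2(x)\le\frac{\cosh^21}{w}\int_0^w|\nabla u|^2(t,x)\,dt .
\]
The volume element of $g_t$ is at least that of $g_0$. Integrating over $\Sigma$, we find $\|u-f\|^2\le wE(u)$ and $\|\nabla f\|^2\le Cw^{-1}E(u)$. Lemma~\ref{lem:hardy} now gives
\[
\|u\|\le\|u-f\|+C\|\nabla f\|+C\big(\|u-f\|+\|u\|_\thick\big)\le Cw^{-1/2}E(u)^{1/2}+C\|u\|_\thick,
\]
because $w\le1$.
\end{proof}

\section{Steklov eigenvalue bounds}\label{sec:bounds}

Theorem~\ref{thm:trace} and \eqref{eq:net} show that every $u\in C^\infty(M)$ satisfies
\begin{equation}\label{eq:reduce}
\int_\Sigma u^2\le\frac CwE(u)+C\sum_{x\in Q}u_x^2 .
\end{equation}
We bound the last sum by an elementary lemma. For $k=1$ it is a form of Perrin's bound for the Steklov problem on graphs \cite{Per}.

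\begin{lemma}\label{lem:graph}
Let $G$ be a connected graph with $p$ vertices, of which $q\ge1$ are marked, and let $k\ge1$. There is a set $Z$ of at most $k$ vertices such that every function $f$ vanishing on $Z$ satisfies
\[
\sum_{x\text{ marked}}f(x)^2\le\frac{16pq}{k^2}\sum_{x\sim y}(f(x)-f(y))^2 .
\]
\end{lemma}

\begin{proof}
Going around a spanning tree gives a walk $x_0,\dots,x_{2p-2}$ that visits every vertex and uses no edge more than twice. Let $t_0<\dots<t_{q-1}$ be the times of first visit to the marked vertices. The numbers $\frac{t_i}{2p}+\frac iq$ increase with $i$ and lie in $[0,2)$. Divide $[0,2)$ into $k$ equal half-open intervals. This splits the indices $i$ into at most $k$ groups of consecutive integers. Let $Z$ consist of the vertices $x_{t_i}$ for which $i$ is first in its group.

For a group $\{i,\dots,j\}$ we have $j-i<2q/k$ and $t_j-t_i<4p/k$. Since $f(x_{t_i})=0$, the Cauchy--Schwarz inequality gives
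\[
\sum_{l=i}^jf(x_{t_l})^2\le\frac{2q}k\cdot\frac{4p}k\sum_{t_i\le t<t_j}\big(f(x_{t+1})-f(x_t)\big)^2 .
\]
Different groups use disjoint sets of times $t$. Summing over the groups proves the lemma.
\end{proof}

\subsection{Lower bound for $\sigma_b(M)$}

\begin{proof}[Proof of Theorem~\ref{thm:b}]
By Lemma~\ref{lem:net}, each $Q_j$ spans a connected graph with at most $CA$ vertices, and these graphs are disjoint. Apply Lemma~\ref{lem:graph} to each of them, with $k=1$ and all vertices marked. We obtain vertices $z_j\in Q_j$ such that the $b$ linear conditions $u_{z_j}=0$ imply
\[
\sum_{x\in Q}u_x^2\le CA^2\sum_{x\sim y}(u_x-u_y)^2\le CA^2E(u).
\]
For such $u$, inequality \eqref{eq:reduce} gives $\int_\Sigma u^2\le C(w^{-1}+A^2)E(u)$. The first assertion follows from the min-max principle. The second follows from \eqref{eq:tube} and $A\ge c$.
\end{proof}

\subsection{Lower bound for $\sigma_k(M)$}

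\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:graph} to the graph $P$ with marked set $Q$. Here $|P|\le CV$ and $|Q|\le CS$. If $u_z=0$ for all $z\in Z$, then \eqref{eq:net} and \eqref{eq:reduce} give
\[
\int_\Sigma u^2\le C\Big(\frac1w+\frac{SV}{k^2}\Big)E(u).
\]
As $|Z|\le k$, this proves the first bound, and \eqref{eq:tube} gives the second. If $\kappa\ge\frac1{2(n-2)}$, then $\theta\le2$. In that case $A^\theta\le CA^2\le CS^2\le CSV$, and \eqref{eq:clean} follows.
\end{proof}

\section{Constructing manifolds that attain the bounds}\label{sec:examples}

\subsection{Hyperbolic building blocks}

Recall that a nonpositively curved cube complex is \emph{special} if it admits a local isometry to the Salvetti complex of a right-angled Artin group. We use three known results.

\begin{itemize}
\item[(F1)] A uniform arithmetic real hyperbolic lattice of simplest type has a finite index subgroup that is the fundamental group of a compact special cube complex \cite{HW12}. In such a subgroup, every convex cocompact subgroup is separable and is a retract of a finite index subgroup \cite{HW08}; see also \cite{BHW}.
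\item[(F2)] Let $\tilde Y$ be the universal cover of a compact nonpositively curved cube complex with hyperbolic fundamental group. For every $D$ there is $D'$ such that each $D$-quasiconvex set of vertices of $\tilde Y$ lies in a convex subcomplex contained in its $D'$-neighborhood \cite{Hag}.
\item[(F3)] A local isometry from a compact connected cube complex $K$ to a Salvetti complex lifts to an embedding of $K$ in a cover whose degree is the number of vertices of $K$. This is the canonical completion of \cite{HW08}, in the quantitative form of \cite[\S2]{BHP}.
\end{itemize}

Realize $\Hy^n$ by the form $\Phi=-\sqrt2\,x_0^2+x_1^2+\dots+x_n^2$. Fix a finite index subgroup $\Gamma$ of $\mathrm{SO}_0(\Phi,\Z[\sqrt2])$ as in (F1); it is torsion free. The hyperplane $\Pi=\{x_n=0\}$ and the geodesic $\{x_1=\dots=x_{n-1}=0\}$ meet orthogonally at a point $o$. Let $\tau_d$ be the translation of length $d$ along this geodesic, without rotation. The elements of $\Gamma$ fixing the last basis vector form a uniform arithmetic lattice $\Lambda_0$ of simplest type acting on $\Pi$. The form $-\sqrt2\,x_0^2+x_n^2$ is anisotropic over $\mathbb Q(\sqrt2)$, so its group of integral isometries is cocompact in $\mathrm{O}(1,1)$. We may therefore fix $L>0$ with $\tau_L\in\Gamma$.

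We first find covers of $\Pi/\Lambda_0$ in which one ball fills a definite part of the volume. The argument follows the use of (F3) by Bou-Rabee, Hagen and Patel \cite{BHP}.

\begin{lemma}\label{lem:ball}
For every $R\ge1$ there is a subgroup $\Lambda\subset\Lambda_0$ such that the closed ball $B_R\subset\Pi$ of radius $R$ about $o$ embeds in $\Sigma_\Lambda=\Pi/\Lambda$, and $\vol(\Sigma_\Lambda)\le Ce^{(n-2)R}$.
\end{lemma}

\begin{proof}
After passing to a fixed finite index subgroup, we may assume that $\Lambda_0=\pi_1Y$, where $Y$ is compact and has a local isometry to a Salvetti complex $\mathcal S$. Thus $\Lambda_0\subset\pi_1\mathcal S$. Fix a vertex $y\in\tilde Y$, let $D_0$ be the diameter of $\Pi/\Lambda_0$, and put
\[
F=\{g\in\Lambda_0:\dist(o,go)\le R+D_0\}.
\]
Comparing volumes gives $|F|\le Ce^{(n-2)R}$. The set $Fo$ is within Hausdorff distance $D_0$ of the convex set $B_R$, and $go\mapsto gy$ is a quasi-isometry. By the Morse lemma, $Fy$ is quasiconvex in $\tilde Y$ with a constant independent of $R$. By (F2) it lies in a convex subcomplex $K$ with at most $C|F|$ vertices. By (F3), the map $K\to Y\to\mathcal S$ lifts to an embedding in a cover $\hat{\mathcal S}$ of degree at most $C|F|$.

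The subgroup $\Lambda=\Lambda_0\cap\pi_1(\hat{\mathcal S},y)$ has index at most $C|F|$ in $\Lambda_0$, which gives the volume bound. For $g\in F$, the lift to $\hat{\mathcal S}$ of the loop $g$ starting at $y$ ends at $gy\in K$. So distinct elements of $F$ lie in distinct cosets $\Lambda g$. Now suppose that $h\in\Lambda$ and $x,hx\in B_R$. Choose $g\in\Lambda_0$ with $\dist(go,x)\le D_0$. Then $g$ and $hg$ both lie in $F$, and hence $h=1$.
\end{proof}

Let $\Lambda\subset\Lambda_0$ be any finite index subgroup for which $B_R$ embeds in $\Sigma_\Lambda$. For $d>0$, consider the half-space bounded by $\tau_{d/2}\Pi$ and disjoint from $\Pi$. Together with its ideal boundary, it projects orthogonally onto the ball $B_{\varrho(d)}\subset\Pi$, where
\[
\sinh\varrho(d)\,\sinh(d/2)=1 .
\]
If $\varrho(d)<R$, this half-space and its ideal boundary therefore embed in the compactification of $\Hy^n/\Lambda\cong\R\times\Sigma_\Lambda$. Remove the open half-space from $\Hy^n/\Lambda$ and double along the resulting boundary. We obtain a convex cocompact hyperbolic manifold $\Hy^n/G_d$, where
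\[
G_d=\Lambda*\tau_d\Lambda\tau_d^{-1}.
\]
It contains two disjoint totally geodesic copies $\Sigma',\Sigma''$ of $\Sigma_\Lambda$. Let $W_d$ be the part between them. It has boundary $\Sigma'\sqcup\Sigma''$ and a single end. The ideal boundary of this end is the double of $\Sigma_\Lambda$ minus an open ball, so its diffeomorphism type does not depend on $d$.

The next lemma is a variant of the inbreeding construction of Agol \cite{Ago}; see also \cite{BHW,BT}.

\begin{lemma}\label{lem:close}
Suppose that $\varrho(L)<R$. Let $K\subset W_L$ be a compact connected domain containing a neighborhood of $\Sigma'\sqcup\Sigma''$. Then $K$ embeds isometrically in a compact connected hyperbolic manifold $M_0$ whose boundary is totally geodesic and consists of $\Sigma'$, $\Sigma''$ and at most two other copies of $\Sigma_\Lambda$. Moreover, any two homomorphisms $\pi_1\Sigma'\to\Z$ and $\pi_1\Sigma''\to\Z$ are restrictions of a single homomorphism $\pi_1M_0\to\Z$.
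\end{lemma}

\begin{proof}
The group $G_L$ is a convex cocompact subgroup of $\Gamma$. By (F1) it is a retract of a finite index subgroup $\Gamma_1$. By separability and Scott's criterion \cite{Sco}, there is a finite index subgroup $\Gamma_2\subset\Gamma_1$ containing $G_L$ such that a neighborhood of $K$ in $\Hy^n/G_L$ embeds in $\Hy^n/\Gamma_2$. Cut $\Hy^n/\Gamma_2$ along $\Sigma'\sqcup\Sigma''$, and let $M_0$ be the component containing $K$. The two given homomorphisms define one on the free product $G_L$. We compose it with $\pi_1M_0\to\Gamma_2\to G_L$.
\end{proof}

\subsection{The volume terms}

We combine cyclic covers with the chains of \cite[Example 5.1]{BBHM}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a) and (b)]
Fix $R>\varrho(L)$ and a subgroup $\Lambda$ for which $B_R$ embeds. By (F1), applied to a nontrivial cyclic subgroup of $\Lambda$, we may pass to a finite index subgroup and assume that $\Lambda$ maps onto $\Z$. Lemma~\ref{lem:close} gives $M_0$ and a homomorphism $\phi:\pi_1M_0\to\Z$ that is onto on $\pi_1\Sigma'$ and zero on $\pi_1\Sigma''$. These choices depend only on $n$.

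Let $M_a$ be the $a$-fold cyclic cover defined by $\phi$. The preimage $\Sigma'_a$ of $\Sigma'$ is connected and has volume $a\vol(\Sigma_\Lambda)$. The preimage of $\Sigma''$ consists of $a$ copies of $\Sigma_\Lambda$.

(b) Glue two copies of $M_a$ by the identity along all boundary components except $\Sigma'_a$. The result has $b=2$ and $A\asymp a$. A fixed smooth map $M_0\to\R/\Z$ inducing $\phi$ lifts to a map $t:M_a\to\R/a\Z$ with $|\nabla t|\le C$. The preimage of any half-open unit interval is a fundamental domain for the deck group, both in $M_a$ and in $\Sigma_a'$. Divide $\R/a\Z$ into three equal arcs, and compose $t$ with the tent function of height one on each arc, on both copies of $M_a$. For large $a$, each of these three functions has $E(u)\le C/a$ and $\int_\Sigma u^2\ge ca$. Hence $\sigma_2\le Ca^{-2}$.

(a) Doubling $a$ and $v$ if necessary, we may assume that $a\ge2$. Let $\mathcal B$ consist of two copies of $M_a$, glued along all boundary components except $\Sigma_a'$ and one lift of $\Sigma''$. Let $\mathcal C$ consist of two copies of $M_0$, glued along all boundary components except $\Sigma''$. Both blocks are connected. Each has two free copies of $\Sigma''$, which we call its ports.

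Put $l=\lceil v/k\rceil$. Join port to port a run of $\lceil m/k\rceil$ copies of $\mathcal B$, followed by $2l$ copies of $\mathcal C$. Take $k+1$ such chains and join them into a cycle. The boundary of the resulting manifold consists of $2(k+1)\lceil m/k\rceil\asymp m$ copies of $\Sigma'_a$, and $V\asymp am+v\asymp v$.

Fix a smooth function on $\mathcal C$ equal to $0$ on one port and to $1$ on the other. Using it, define for each run of $\mathcal B$'s a function that equals $1$ on the run, drops by $1/l$ across each of the $l$ nearest copies of $\mathcal C$ on either side, and vanishes elsewhere. These $k+1$ functions have pairwise zero products. They satisfy $E(u)\le Ck/v$ and $\int_\Sigma u^2\ge cam/k$. Hence $\sigma_k\le Ck^2/(SV)$.

Finally, the boundary components have disjoint collars lifted from $M_0$, so $w\ge c$. Since $k^2\le CSV$, Theorem~\ref{thm:main} gives the reverse inequality.
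\end{proof}

\subsection{The collar term}

A \emph{slab} of length $\ell$ and radius $R$ in $M$ is an embedded copy of $[0,\ell]\times B_R$ that meets $\partial M$ exactly in its two faces $\{0,\ell\}\times B_R$, and that carries the hyperbolic metric
\[
\cosh^2(r)\,dt^2+dr^2+\sinh^2(r)\,g_{\Sp^{n-2}} .
\]
Thin slabs produce small eigenvalues, as shown in \cite[Theorem 5.2]{BBHM}. When $\kappa<1$, a slab can be made much thinner at a bounded cost in volume. Fix a smooth nondecreasing function $\beta$ with $\beta=0$ on $(-\infty,0]$, $\beta=1$ on $[1,\infty)$ and $\beta'\le2$.

\begin{lemma}\label{lem:slab}
Let $\kappa<1$. Suppose that $M$ has totally geodesic boundary and curvature in $[-1/\kappa,-\kappa]$, and contains a slab with $\ell\cosh R\le3$ and $R\ge R_0(\kappa)$. Then $M$ has a $(-\kappa^2)$-pinched metric with totally geodesic boundary for which
\[
w\le Ce^{-R/\kappa},\qquad\sigma_k\le C(n,\kappa,k)\,e^{-R/\kappa}\quad\text{for all }k.
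\]
The volume of each boundary component is multiplied by at most $C$. The new total volume is at most $C(V+A)$, where $V$ and $A$ refer to the old metric.
\end{lemma}

\begin{proof}
Put $\lambda=\sqrt\kappa$ and multiply the metric by $\lambda^{-2}$. It becomes $(-\kappa^2)$-pinched. On the slab it is $f_0(s)^2dt^2+ds^2+h_0(s)^2g_{\Sp^{n-2}}$, where
\[
f_0(s)=\lambda^{-1}\cosh\lambda s,\qquad h_0(s)=\lambda^{-1}\sinh\lambda s,\qquad 0\le s\le R/\lambda .
\]
We replace it by a metric $f(r)^2dt^2+dr^2+h(r)^2g_{\Sp^{n-2}}$, $0\le r\le r_2$. For any such metric the faces are totally geodesic. The curvature operator is diagonal, and its eigenvalues are among the negatives of
\begin{equation}\label{eq:curv}
\frac{f''}f,\qquad\frac{h''}h,\qquad\frac{h'^2-1}{h^2},\qquad\frac{f'h'}{fh}.
\end{equation}
So it is enough to keep these four quantities in $[\kappa^2,1]$.

\smallskip\noindent\emph{Definition of $h$ and $f$.}
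Fix $T=T(\kappa)$ with $2/T\le\min\{1-\kappa,\ \kappa^{3/2}-\kappa^2\}$. Put $h_*=\lambda^{-1}\sinh R$ and
\[
q(y)=\kappa+(\lambda-\kappa)\,\beta\Big(\frac{y-\log h_*+3T}{T}\Big).
\]
Let $h$ solve $h'=\sqrt{1+q(\log h)^2h^2}$ with $h(0)=0$. Let $r_0<r_1<r_2$ be the points where $h$ equals $e^{-3T}h_*$, $e^{-2T}h_*$ and $h_*$. With $s=r-r_2+R/\lambda$ we have
\[
h=\kappa^{-1}\sinh\kappa r\ \text{ on }[0,r_0],\qquad h=h_0(s)\ \text{ on }[r_1,r_2].
\]
Next put $p_0=\tanh r$, $p_1=\lambda\tanh\lambda s$, $\eta=\beta((r-r_1)/T)$ and $p=(1-\eta)p_0+\eta p_1$. Define $f$ by $f'/f=p$ and $f(r_2)=f_0(R/\lambda)$. If $R_0(\kappa)$ is large enough, then $r_0\ge1$ and
\[
\kappa\le h'/h\le1\ \text{ and }\ p_0\ge\lambda\ \text{ on }[r_0,r_2],\qquad \kappa^{3/4}\le p_1\le\lambda\ \text{ on }[r_1,r_2].
\]
In particular $r_2-r_1\ge2T$, so the new metric agrees with the old one near $r=r_2$. On $[0,r_1]$ we have $f=f(0)\cosh r$, so the new metric is also smooth at $r=0$.

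\smallskip\noindent\emph{Curvature.}
On $[0,r_0]$ the quantities \eqref{eq:curv} are $1$, $\kappa^2$, $\kappa^2$ and $\kappa\tanh r/\tanh\kappa r$. The last lies in $[\kappa,1]$, because $\tanh$ is increasing and concave on $[0,\infty)$. On $[r_0,r_2]$ we have
\[
\frac{h''}h=q^2+qq'\in\Big[\kappa^2,\kappa+\frac2T\Big],\qquad
\frac{h'^2-1}{h^2}=q^2\in[\kappa^2,\kappa],\qquad
\frac{f'h'}{fh}=p\,\frac{h'}h\in[\kappa^2,1].
\]
It remains to bound $f''/f=p'+p^2$, which equals $1$ for $r\le r_1$. On $[r_1,r_2]$ we have $p_0'+p_0^2=1$, $p_1'+p_1^2=\kappa$ and $0\le p_0-p_1\le1$. Hence
\[
p'+p^2=(1-\eta)+\eta\kappa-\eta(1-\eta)(p_0-p_1)^2-\eta'(p_0-p_1)\le1 .
\]
Since $p_0$ and $p_1$ are increasing, we also have $p'+p^2\ge p_1^2-\eta'\ge\kappa^{3/2}-2/T\ge\kappa^2$.

\smallskip\noindent\emph{Volumes.}
Since $h'\ge\kappa h$, each new face has volume
\[
\vol(\Sp^{n-2})\int_0^{r_2}h^{n-2}\,dr\le Ch_*^{n-2}\le Ce^{(n-2)R},
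\]
which is at most $C$ times its old volume. The function $f$ is increasing and $\ell f(r_2)\le3/\lambda$. So the volume of the new slab is at most $C$ times that of a face.

\smallskip\noindent\emph{Eigenvalues.}
The arc $\{r=0\}$ is a geodesic orthogonal to the boundary at both ends. As $e^{\kappa r_0}\ge2\kappa e^{-3T}h_*\ge ce^R$, its length is
\[
\ell f(0)=\frac{\ell f(r_0)}{\cosh r_0}\le Ce^{-r_0}\le Ce^{-R/\kappa}.
\]
This bounds $w$. Fix $k+1$ nonzero smooth functions $\zeta(r)$ with disjoint supports in $(0,1)$, and extend them by zero outside the slab. Each has Rayleigh quotient
\[
\frac{\ell f(0)}2\cdot\frac{\int_0^1\zeta'(r)^2\cosh(r)\sinh^{n-2}(\kappa r)\,dr}{\int_0^1\zeta(r)^2\sinh^{n-2}(\kappa r)\,dr},
\]
and the bound for $\sigma_k$ follows.
\end{proof}

To reach the exponent $\theta$ we need a slab with $\ell\cosh R\le3$ whose faces fill a definite part of the boundary. The manifold $W_d$ contains one for a suitable small $d$, but Lemma~\ref{lem:close} applies only to $W_L$. We pass from one to the other by changing the metric slowly, far out in the end. This device comes from Gromov and Thurston \cite{GT} and from Farrell and Jones \cite{FJ}.

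\begin{proof}[Proof of Theorem~\ref{thm:sharp}(c)]
Let $R$ be large, take $\Lambda$ from Lemma~\ref{lem:ball}, and define $d$ by $\varrho(d)=R-1$. Then $d\cosh(R-1)\le2\coth(R-1)\le3$.

\smallskip\noindent\emph{Step 1: a slab in $W_d$.}
The set $\{\tau_tx:0\le t\le d/2,\ x\in B_{R-1}\}$ lies between $\Pi$ and $\tau_{d/2}\Pi$. Orthogonal projection to $\Pi$ is $1$-Lipschitz and sends each $\tau_to$ to $o$, so it maps this set into $B_{R-1}$. The set therefore embeds in $\Hy^n/\Lambda$ and misses the open half-space that was removed. Its double is a slab of length $d$ and radius $R-1$ in $W_d$.

\smallskip\noindent\emph{Step 2: changing the end.}
The ideal boundaries of $W_d$ and $W_L$ are diffeomorphic to the same closed manifold $Z$. Both ends are conformally compact and hyperbolic, so they admit geodesic defining functions \cite[\S5]{GL}. That is, outside compact sets the two manifolds are $(r_*,\infty)\times Z$ with metrics
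\[
dr^2+e^{2r}g_d(e^{-r})\qquad\text{and}\qquad dr^2+e^{2r}g_L(e^{-r}),
\]
where $g_d(x)$ and $g_L(x)$ are families of metrics on $Z$ that are smooth up to $x=0$. For large $T$, give the end of $W_d$ the metric $dr^2+e^{2r}\bar g_r$, where
\[
\bar g_r=(1-\eta)\,g_d(e^{-r})+\eta\,g_L(e^{-r}),\qquad\eta=\beta(r/T-1).
\]
This is the metric of $W_d$ for $r\le T$, and that of $W_L$ for $r\ge2T$.

In the following estimates the constants may depend on $R$, but not on $T$. For $T\le r\le2T$ the metrics $\bar g_r$ stay in a fixed compact family of smooth metrics, and $\partial_r\bar g_r$ and $\partial_r^2\bar g_r$ are $O(1/T)$ in $C^1(Z)$. The level sets of $r$ thus have intrinsic curvature $O(e^{-2T})$. Their shape operator is $\mathrm{Id}+\frac12\bar g_r^{-1}\partial_r\bar g_r=\mathrm{Id}+O(1/T)$, and its radial and tangential derivatives are $O(1/T)$. By the Gauss, Codazzi and Riccati equations, all sectional curvatures are $-1+O(1/T)$. Choose $T$ so large that they lie in $[-1/\kappa,-\kappa]$ and that the slab is unaffected.

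\smallskip\noindent\emph{Step 3: closing up.}
Apply Lemma~\ref{lem:close} with $K=W_L\setminus\{r>3T\}$. In the resulting manifold $M_0$, replace $K$ by the part $W_d\setminus\{r>3T\}$ with its modified metric. The two metrics agree on $\{2T\le r\le3T\}$, so the result is smooth. It has curvature in $[-1/\kappa,-\kappa]$ and contains the slab of Step 1. Its boundary consists of at most four totally geodesic copies of $\Sigma_\Lambda$.

Now apply Lemma~\ref{lem:slab}. The new metric has $A\le Ce^{(n-2)R}$, and therefore $e^{-R/\kappa}\le CA^{-\theta}$. This gives the upper bounds for $w$ and $\sigma_k$. By \eqref{eq:tube}, $w\asymp A^{-\theta}$, and $A\to\infty$ as $R\to\infty$.

\smallskip\noindent\emph{Step 4: dimension three.}
The construction above gives no control of $V$, so for the last assertion we start from other manifolds.

First, in any dimension, let $M$ be hyperbolic and contain a geodesic arc of length $\ell<\epsilon$ orthogonal to $\partial M$ at both ends. We claim that this arc is the core of a slab with $\ell\cosh R=\epsilon$. Lift it to a segment joining two walls, and let $\alpha$ be the complete geodesic containing that segment. The product of the reflections in the two walls is a deck transformation that translates along $\alpha$ by $2\ell$, without rotation. It moves points within distance $R$ of $\alpha$ by at most $2\ell\cosh R$. So these points lie in one set $U$, with axis $\alpha$. Walls are disjoint, so by Lemma~\ref{lem:thin}(i) all walls meeting $U$ are orthogonal to $\alpha$. They cut $\alpha$ into segments of length $\ell$ that lie alternately over the two halves of the double. The stabilizer of $U$ therefore translates by multiples of $2\ell$, and the slab embeds.

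For every $j\ge2$, Frigerio, Martelli and Petronio \cite{FMP} construct a hyperbolic $3$-manifold with connected totally geodesic boundary of genus $j$. It is glued from $j$ regular truncated tetrahedra with dihedral angle $\vartheta=\pi/(3j)$. These tetrahedra have bounded volume, so $V\le Cj$, while $A=4\pi(j-1)$. Their internal edges are identified to a single arc orthogonal to the boundary. The cosine laws for the truncation triangles and the right-angled hexagonal faces give its length:
\[
\cosh\ell=\frac{\cos\vartheta}{2\cos\vartheta-1},\qquad\text{so that}\qquad\ell\asymp1/j .
\]
For large $j$ we thus have a slab with $e^R\asymp j$. Lemma~\ref{lem:slab} gives a $(-\kappa^2)$-pinched metric with $A,V\le Cj$, $w\le Cj^{-\theta}$ and $\sigma_k\le C(\kappa,k)j^{-\theta}$. Finally, \eqref{eq:tube} and $S\le CV$ force $A,V\ge cj$. We discard finitely many terms and renumber the sequence.
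\end{proof}

\begin{remark}\label{rem:BT}
In no dimension can the collar term be removed from the bound for $\sigma_1$ for all $\kappa$. Belolipetsky and Thomson \cite[Proposition 4.2 and its proof]{BT} construct compact hyperbolic $n$-manifolds with totally geodesic boundary that have an orthogonal arc of length $\ell\to0$ and volume at most $C\ell^{-p}$, where $p=p(n)$. By the claim in Step 4 and Lemma~\ref{lem:slab}, these carry $(-\kappa^2)$-pinched metrics with $\sigma_1SV\le C\ell^{1/\kappa-2p}$. This tends to zero when $\kappa<\min\{1,1/(2p)\}$.
\end{remark}

\end{document}
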